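\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[The topology of automorphism groups]{The topology of automorphism groups\\ of Danielewski surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\U}{\mathrm{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dp}{\mathrm{D}_p}
\newcommand{\Dq}{\mathrm{D}_q}
\newcommand{\Dc}{\mathrm{D}_{z^d}}
\newcommand{\C}{\mathbb{C}}
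\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Leuenberger and Regeta proved that the ind-group $\Aut^\circ(\Dp)$ distinguishes the smooth Danielewski surfaces $\Dp=\{xy=p(z)\}$. We show that this group, equipped only with its Zariski topology, remembers the degree of $p$ and nothing else. For equal degrees the natural isomorphism of groups is a homeomorphism, and it even preserves all families of automorphisms over seminormal varieties. We then determine all continuous isomorphisms $\Aut^\circ(\Dp)\to\Aut^\circ(Y)$, where $Y$ is any irreducible affine variety. Finally, we show that $\Dp$ is recovered from the compact-open topology, up to complex conjugation. If $\Dp$ is smooth, it is also recovered from any algebraic action of $\Aut^\circ(\Dp)$ on an affine surface with non-commutative image.
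\end{abstract}

\maketitle

\section{Introduction and Main Results}

All varieties are reduced and defined over $\C$. If $X$ is affine, the ind-group $\Aut(X)$ and its neutral component $\Aut^\circ(X)$ carry a Zariski, a Euclidean and a compact-open topology (see Section~\ref{sec:prelim}). We want to know how much of the ind-structure is visible in these topologies.

\begin{question}
Let $\phi\colon\Aut^\circ(X)\to\Aut^\circ(Y)$ be an isomorphism of groups and a homeomorphism for the Zariski and the Euclidean topology. Suppose also that $\phi$ and $\phi^{-1}$ preserve algebraic families over normal varieties. Must the two ind-groups be isomorphic?
\end{question}

\name{Belov-Kanel} and \name{Kontsevich} \cite{BK05} asked whether their conjectural isomorphism between the automorphism groups of Weyl algebras and of Poisson algebras is a homeomorphism. They related this to seminormalizations, and observed that the Lie algebras differ. \name{Furter} and \name{Kraft} \cite{FK18} proved that $\Aut(\C\langle x,y\rangle)\to\Aut(\C[x,y])$ is a bijective homomorphism of ind-groups but not an isomorphism. Both situations involve non-commutative algebras.

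For varieties the test case is given by the \name{Danielewski} surfaces
\[
\Dp=\{(x,y,z)\in\A^3\mid xy=p(z)\},\qquad p\in\C[z],\ \deg p\ge 2 .
\]
They are normal, and they are smooth exactly when $p$ has simple roots. For smooth $\Dp$ with $\deg p\ge3$, the abstract group $\Aut^\circ(\Dp)$ is independent of $p$, even of its degree (\cite{ML90}, \cite{KL16}). \name{Leuenberger} and \name{Regeta} pointed out that the resulting isomorphisms preserve algebraic subgroups. Their main result \cite[Theorem~2]{LR17} says that, nevertheless, smooth surfaces $\Dp$, $\Dq$ with isomorphic ind-groups $\Aut^\circ$ are isomorphic, and that for $\deg p\ge3$ each automorphism of the ind-group is induced by an automorphism of $\Dp$. Later \name{Liendo}, \name{Regeta} and \name{Urech} \cite{LRU22} showed that a normal affine surface with the same abstract automorphism group as $\Dp$ is some $\Dq$.

Our first result classifies these groups topologically. Together with \cite{LR17} it answers the Question in the negative.

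\begin{theorem}\label{thm:degree}
Let $p$ and $q$ each have at least two distinct roots. The following are equivalent.

$(a)$ $\deg p=\deg q$.

$(b)$ Some isomorphism of groups $\Aut^\circ(\Dp)\to\Aut^\circ(\Dq)$ is continuous for the Zariski topology or for the Euclidean topology.

$(c)$ There is an isomorphism of groups $\phi\colon\Aut^\circ(\Dp)\to\Aut^\circ(\Dq)$ which is a homeomorphism for both topologies and has the following property: a map $\gamma$ from a seminormal variety to $\Aut^\circ(\Dp)$ is a morphism if and only if $\phi\circ\gamma$ is a morphism.
\end{theorem}

Let $P_d$, $d\ge2$, be the set of monic polynomials of degree $d$ without the term $z^{d-1}$. After an affine change of coordinates every $p$ lies in some $P_d$, and then $p$ has two distinct roots unless $p=z^d$. For $p\in P_d$ we consider a subgroup $G_p\subset\Aut(\Dp)$, defined in Section~\ref{sec:aut}, which equals $\Aut^\circ(\Dp)$ if $p\neq z^d$. For $p,q\in P_d$, matching generators gives an isomorphism $\Phi_{p,q}\colon G_p\to G_q$. This is the map in $(c)$. Applying a field automorphism $\sigma$ of $\C$ to all coefficients gives another isomorphism $G_p\to G_{p^\sigma}$, $g\mapsto g^\sigma$.

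These two constructions account for all continuous isomorphisms. If $\tilde Y$ is the normalization of $Y$, we regard $\Aut(Y)$ as a subgroup of $\Aut(\tilde Y)$.

\begin{theorem}\label{thm:all}
Let $p\in P_d\setminus\{z^d\}$ and let $Y$ be an irreducible affine variety of any dimension. Let $\phi\colon\Aut^\circ(\Dp)\to\Aut^\circ(Y)$ be an isomorphism of groups which is continuous for one of the three topologies. Then there are $q\in P_d$, $\sigma\in\Aut(\C)$ and an identification $\tilde Y=\Dq$ such that
\[
\phi(g)=\Phi_{p^\sigma,q}(g^\sigma)\qquad\text{for all } g .
\]
For the Euclidean and the compact-open topology, $\sigma$ is the identity or complex conjugation. If $Y$ is normal, then $q\ne z^d$.
\end{theorem}

The next result contains \cite[Theorem~2]{LR17} and reaches its conclusion from weaker hypotheses.

\begin{theorem}\label{thm:rigid}
Let $p\in P_d\setminus\{z^d\}$, let $Y$ be an irreducible affine variety, and let $\phi\colon\Aut^\circ(\Dp)\to\Aut^\circ(Y)$ be a homomorphism of groups. Assume one of the following.

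$(a)$ $\phi$ is bijective and continuous for the compact-open topology.

$(b)$ $\phi$ is a bijective morphism of ind-varieties.

$(c)$ $\phi$ is a morphism with non-commutative image, $\Dp$ is smooth and $\dim Y=2$.

\noindent
Then $\phi$ is induced by an isomorphism $\Dp\to\tilde Y$, where in case $(a)$ one may first have to apply complex conjugation to $\Dp$.
\end{theorem}

\begin{corollary}\label{cor}
Let $p\in P_d\setminus\{z^d\}$ and put $M_p=\{\mu\in\C^*\mid p(\mu z)=\mu^dp(z)\}$.

$(a)$ The Zariski continuous automorphisms of the group $\Aut^\circ(\Dp)$ form a group isomorphic to $\Aut(\Dc)\rtimes\Aut(\C)$.

$(b)$ Let $q\in P_e\setminus\{z^e\}$. The full groups $\Aut(\Dp)$ and $\Aut(\Dq)$ are isomorphic by a Zariski homeomorphism if and only if $d=e$ and $M_p=M_q$.

$(c)$ The ind-structure of $\Aut^\circ(\Dp)$ cannot be given by a filtration by seminormal varieties.

$(d)$ The groups generated by all $\C^+$-actions on the smooth quadric $\D_{z^2-1}$ and on the cone $\D_{z^2}\cong\A^2/\{\pm1\}$ are related by an isomorphism as in Theorem~\ref{thm:degree}$(c)$.
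\end{corollary}

The two groups in $(d)$ are not isomorphic as ind-groups, by \cite[Theorem~1]{LR17}.

\begin{remark}
The excluded surfaces $\Dc$ are toric. \name{Regeta} and \name{van Santen} \cite{RvS21} showed that they are determined among normal irreducible affine varieties by their abstract automorphism groups.
\end{remark}

The main point is the implication $(a)\Rightarrow(c)$ of Theorem~\ref{thm:degree}. A word in the generators whose coefficients have poles in a parameter $t$ may still converge as $t\to0$. We must show that neither the convergence nor the limit depends on $p\in P_d$. For this we let the groups act on the valuations $v$ of $\C((t))(x,z)$ with $v(\{f,g\})\ge v(f)+v(g)$, and we prove that this action is independent of $p$ (Lemma~\ref{lem:key}). Valuations subject to such inequalities were studied by \name{Huang}, \name{Tang}, \name{Wang} and \name{Zhang} \cite{HTWZ} as invariants of Poisson fields. In Theorem~\ref{thm:all} we recognize $Y$ from the weights of root subgroups, an idea taken from \cite{LRU22} and \cite{RvS21}. Explicit degenerations then determine $\phi$. For Theorem~\ref{thm:rigid} we pass to Lie algebras of Hamiltonian functions, as in \cite{LR17}.

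\section{Preliminaries}\label{sec:prelim}

We identify an automorphism of an affine variety $X$ with its comorphism, and we multiply in $\Aut(X)$ by composing algebra automorphisms of $\OO(X)$. This replaces each group by its opposite and does not affect the statements above.

Fix generators of $\OO(X)$ and an exhaustion of $\OO(X)$ by finite-dimensional subspaces $V_n$. The automorphisms $g$ such that $g$ and $g^{-1}$ send the generators into $V_n$ form an affine variety $\Aut(X)_n$, whose coordinates are the coefficients of these images. This filtration defines the ind-group $\Aut(X)$; see \cite{FK18}. A subset is closed in the \emph{Zariski}, resp.\ \emph{Euclidean}, topology if its intersection with each $\Aut(X)_n$ is. The \emph{compact-open} topology is that of locally uniform convergence of $g(h)$ for each $h\in\OO(X)$.

\begin{definition}
A map between closed subgroups of automorphism groups is \emph{weakly continuous} if it is continuous from the Euclidean to the compact-open topology.
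\end{definition}

Morphisms are weakly continuous, and so are maps which are continuous for the Euclidean or for the compact-open topology.

A variety $S$ is \emph{seminormal} if every finite bijective morphism from a variety onto $S$ is an isomorphism. Normal varieties are seminormal.

We use the following facts from \cite{FK18}. The neutral component of an ind-group is a closed subgroup of countable index. A homomorphism of ind-groups induces a homomorphism of Lie algebras, and $\Lie\Aut(X)$ is canonically a Lie subalgebra of $\Der\OO(X)$. Actions of algebraic groups lift to the normalization.

\begin{proposition}[{\cite[Theorem B and Remark 1.1]{CRX23}}]\label{prop:CRX}
A closed connected commutative subgroup of $\Aut(X)$ is the union of an increasing sequence of connected algebraic subgroups.
\end{proposition}

Let $\partial\ne0$ be a locally nilpotent derivation of an affine domain $A$, with kernel $A^\partial$. There is a \emph{local slice}, that is, an element $s$ with $\partial s\neq0=\partial^2s$. Then $A[1/\partial s]$ is a polynomial ring in $s$ over $A^\partial[1/\partial s]$ (see \cite[Chapter~1]{Fre17}). If $A$ is graded and $\partial$ is homogeneous, then $s$ can be taken homogeneous.

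Finally we need a basic fact of \name{Anders\'en--Lempert} theory.

\begin{proposition}[{\cite[Section 4.8]{For17}}]\label{prop:AL}
Let $V$ belong to the Lie algebra generated by a set of complete holomorphic vector fields on $\C^n$. If the flow of $V$ exists on a compact set $C$ for all times in $[0,t]$, then its time $t$ map is a uniform limit on $C$ of compositions of flows of the given fields.
\end{proposition}

\section{Automorphisms of \name{Danielewski} surfaces}\label{sec:aut}

Let $p\in P_d$. Writing $y=p(z)/x$, we place all the rings $\OO(\Dp)$ in one field:
\begin{equation}\label{eq:ring}
\OO(\Dp)=\bigoplus_{i\ge0}\C[z]\,x^i\ \oplus\ \bigoplus_{i>0}\C[z]\,p^ix^{-i}\ \subset\ \C(x,z).
\end{equation}
The exponent of $x$ is called the \emph{weight}. The Poisson bracket
\[
\{f,g\}=x(f_zg_x-f_xg_z)
\]
preserves $\OO(\Dp)$, since $\{z,x\}=x$, $\{y,z\}=y$ and $\{y,x\}=p'(z)$. We put $\nu_x=-\{x,\cdot\}=x\partial_z$ and $\nu_y=\{y,\cdot\}$. For $f\in x\C[x]$ and $\lambda,\mu\in\C^*$, define automorphisms of $\C(x,z)$ by
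\begin{align*}
\alpha_f&\colon(x,z)\mapsto(x,z+f(x)), & \tau_\lambda&\colon(x,z)\mapsto(\lambda x,z),\\
s_\mu&\colon(x,z)\mapsto(x,\mu z), & \iota_p&\colon(x,z)\mapsto(p(z)/x,z).
\end{align*}
Only $\iota_p$, which exchanges $x$ and $y$, depends on $p$. We define $M_p$ as in Corollary~\ref{cor}. It is a finite cyclic group unless $p=z^d$, in which case it is $\C^*$.

\begin{proposition}\label{prop:ML}
$(a)$ \textup{(\name{Makar-Limanov} \cite{ML90})} The group $\Aut(\Dp)$ is generated by the $\alpha_f$, the $\tau_\lambda$, the $s_\mu$ with $\mu\in M_p$, and $\iota_p$.

$(b)$ \textup{(\name{Daigle} \cite{Dai03})} If $\Dp\cong\Dq$, then $q(z)=c\,p(az+b)$ with $a,c\in\C^*$, $b\in\C$.
\end{proposition}

In particular $\{gf,gh\}=j(g)\,g\{f,h\}$ for a character $j$ of $\Aut(\Dp)$. We have $j(\alpha_f)=j(\tau_\lambda)=1$, $j(s_\mu)=\mu$ and $j(\iota_p)=-1$.

Put $T=\{\tau_\lambda\}$, $\U_x=\{\alpha_f\}$, $\U_y=\iota_p\U_x\iota_p$ and
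\[
G_p=\langle T,\U_x,\U_y\rangle\subset\ker j .
\]
This is a normal subgroup of $\Aut(\Dp)$, of finite index if $p\ne z^d$. For $k\ge1$ and $c\in\C$ let
\[
u_k(c)=\alpha_{cx^k}=\exp(cx^{k-1}\nu_x),\qquad u_{-k}(c)=\iota_pu_k(c)\iota_p=\exp(cy^{k-1}\nu_y).
\]
Write $X_k=u_k(\C)$. Then $\U_x=\bigoplus_{k>0}X_k$, $\U_y=\bigoplus_{k<0}X_k$, and
\begin{equation}\label{eq:root}
\tau_\lambda u_k(c)\tau_\lambda^{-1}=u_k(\lambda^kc)\qquad(k\ne0).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $g\in\Aut(\Dp)$.

$(a)$ If $g(x)=\lambda x$ and $g(z)=\mu z+f(x)$ with $f\in\C[x]$, then $f(0)=0$ and $\mu\in M_p$. Thus $g\in\tau_\lambda s_\mu\U_x$.

$(b)$ If $g$ preserves weights, then $g=\tau_\lambda s_\mu$ for some $\lambda,\mu$.

$(c)$ The centralizers of $T$, $X_1$, $X_{-1}$ in $G_p$ are $T$, $\U_x$, $\U_y$, respectively.
\end{lemma}

\begin{proof}
$(a)$ The component of weight $-1$ of $g(y)$ is $p(\mu z+f(0))/\lambda x$. By \eqref{eq:ring}, $p(\mu z+f(0))=\mu^dp(z)$. The coefficient of $z^{d-1}$ shows that $f(0)=0$.

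$(b)$ The map $g$ preserves $\C[z]$ and $x\C[z]$, so $(a)$ applies with $f$ constant.

$(c)$ The case of $T$ follows from $(b)$ and $j(g)=1$. Let $g\in G_p$ commute with $X_1$, hence with $\nu_x$. It preserves $\ker\nu_x=\C[x]$, so $g(x)=\lambda x+c$ and $\nu_x(g(z))=\lambda x+c$. The weight zero part of an element of $\nu_x(\OO(\Dp))$ has the form $(pa)'$ with $a\in\C[z]$, which is never a non-zero constant. Hence $c=0$ and $g(z)=\lambda z+f(x)$. Now $\lambda=j(g)=1$, and $g\in\U_x$ by $(a)$. Conjugation by $\iota_p$ settles the last case.
\end{proof}

The monomials $x^iz^l$ $(i\ge0)$ and $y^iz^l$ $(i>0)$ form a basis of $\OO(\Dp)$. We give them the \emph{degree} $di+2l$, and we define $\Aut(\Dp)_n$ using the span $V_n$ of the monomials of degree at most $n$.

\begin{lemma}\label{lem:closed}
$(a)$ If $d=2$, then $G_p=\ker j$, and this is the group generated by all $\C^+$-actions.

$(b)$ If $d\ge3$, then $G_{z^d}$ is closed in $\Aut(\Dc)$. Its cosets are represented without repetition by the elements $s_\mu$ and $s_\mu\iota_{z^d}$.
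\end{lemma}

\begin{proof}
$(a)$ The groups $X_{\pm1}$ act linearly on $x,y,z$ and generate the special orthogonal group of $xy-z^2$. This group contains $T$ and $s_{-1}\iota_p$. So $G_p$ is generated by $\C^+$-actions, and $G_p=\ker j$ by Proposition~\ref{prop:ML}. The algebraic character $j$ is trivial on every $\C^+$-action.

$(b)$ The degree is a grading of $\OO(\Dc)$. The group $N=\langle T,s_\mu,\iota_{z^d}\rangle$ preserves it and normalizes $\langle\U_x,\U_y\rangle$. Since $d>2$, an element of $\langle\U_x,\U_y\rangle$ changes a homogeneous function only by terms of higher degree. Hence $\Aut(\Dc)=\langle\U_x,\U_y\rangle\rtimes N$, which gives the cosets. Moreover, $g\in G_{z^d}$ if and only if $g(z)\equiv z$ modulo terms of degree $>2$ and $g(x)\in\C x$ modulo terms of degree $>d$. These conditions are closed.
\end{proof}

\section{Proof of the Main Results}

We deduce the theorems from four propositions, which are proved in Sections~\ref{sec:val}--\ref{sec:lie}. The first one compares $\Dp$ with the cone $\Dc$.

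\begin{proposition}\label{prop:main}
For $p\in P_d$ there is an injective homomorphism
\[
\Phi_p\colon\Aut(\Dp)\to\Aut(\Dc)
\]
which fixes $\alpha_f$, $\tau_\lambda$, $s_\mu$ and sends $\iota_p$ to $\iota_{z^d}$. Its image is Zariski closed, and it is a homeomorphism onto the image for the Zariski and the Euclidean topology. A map $\gamma$ from a seminormal variety to $\Aut(\Dp)$ is a morphism if and only if $\Phi_p\circ\gamma$ is a morphism.
\end{proposition}

Clearly $\Phi_p(G_p)=G_{z^d}$, so $G_p$ is closed by Lemma~\ref{lem:closed}. It is connected, and therefore $G_p=\Aut^\circ(\Dp)$ for $p\ne z^d$. We define
\[
\Phi_{p,q}=\Phi_q^{-1}\circ\Phi_p\colon G_p\to G_q .
\]
It sends $\tau_\lambda$ and $u_k(c)$ to the elements of the same name.

\begin{definition}
Let $Y$ be an irreducible affine surface. A homomorphism of groups $\phi\colon G_p\to\Aut(Y)$ is \emph{standard} if its restrictions to $T$ and to all $X_k$ are non-trivial algebraic actions, and $\phi(X_1)$ does not commute with $\phi(X_{-1})$.
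\end{definition}

\begin{proposition}\label{prop:abstract}
Let $Y$ be an irreducible affine variety and let $\phi\colon G_p\to\Aut^\circ(Y)$ be an isomorphism of groups. Then $Y$ is a surface, and $\phi(g)=\psi(g^\sigma)$ for some $\sigma\in\Aut(\C)$ and some standard $\psi\colon G_{p^\sigma}\to\Aut(Y)$.
\end{proposition}

\begin{proposition}\label{prop:standard}
Let $p\in P_d$ and let $\phi\colon G_p\to\Aut(Y)$ be standard. Assume that $\phi$ is weakly continuous, or that it is injective and Zariski continuous. Then there are $q\in P_d$ and an identification $\tilde Y=\Dq$ such that $\phi=\Phi_{p,q}$.
\end{proposition}

\begin{proposition}\label{prop:lie}
Let $p,q\in P_d$, let $\tilde Y=\Dq$, and assume that $G_q\subset\Aut(Y)$. If $\Phi_{p,q}\colon G_p\to\Aut(Y)$ is a morphism, or is continuous for the compact-open topology, then $p=q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
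Write $\phi(g)=\psi(g^\sigma)$ as in Proposition~\ref{prop:abstract}. The map $g\mapsto g^\sigma$ is a Zariski homeomorphism, so $\psi$ is Zariski continuous if $\phi$ is. In the other two cases write $\psi(u_1(c))=\exp(c\partial)$, and take a local slice $h$ of $\partial$. The formula
\begin{equation}\label{eq:sigma}
\phi(u_1(c))(h)=h+\sigma(c)\,\partial h
\end{equation}
shows that $\sigma$ is continuous. So $\sigma$ is the identity or complex conjugation, and $\psi$ is continuous for the same topology as $\phi$. In all cases Proposition~\ref{prop:standard} applies to $\psi$. If $Y$ is normal, we get $\Aut^\circ(\Dq)=G_q$. This excludes $q=z^d$, because $\Aut^\circ(\Dc)$ contains all $s_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may assume that $p\in P_d$ and $q\in P_e$. If $d=e$, then $\Phi_{p,q}$ satisfies $(c)$ by Proposition~\ref{prop:main}. Obviously $(c)$ implies $(b)$. Finally $(b)$ implies $(a)$ by Theorem~\ref{thm:all} and Proposition~\ref{prop:ML}$(b)$.
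\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
In cases $(a)$ and $(b)$ apply Theorem~\ref{thm:all} and then Proposition~\ref{prop:lie}. In case $(b)$, formula \eqref{eq:sigma} shows that $\sigma$ is a polynomial map, hence the identity.

In case $(c)$ we use that the Lie algebra generated by the locally nilpotent vector fields on a smooth $\Dp$ is simple \cite[Proposition~10]{LR17}. If the differential of $\phi$ vanished on it, $\phi$ would be trivial on all $X_k$ and would have the commutative image $\phi(T)$. So the differential is injective on this Lie algebra. Since $[\nu_x,\nu_y]\ne0$, and in view of \eqref{eq:root}, $\phi$ is standard. Now apply Propositions~\ref{prop:standard} and~\ref{prop:lie}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
$(a)$ Identify $G_p$ with $G_{z^d}$ by $\Phi_p$. A pair $(h,\sigma)\in\Aut(\Dc)\rtimes\Aut(\C)$ acts on this group by the homeomorphism $g\mapsto hg^\sigma h^{-1}$. Suppose it acts trivially. Then $\sigma$ acts algebraically on $X_1$, so $\sigma=\mathrm{id}$. By Lemma~\ref{lem:basic}$(b)$, $h=\tau_\lambda s_\mu$. Conjugation by $h$ multiplies $X_k$, $k>0$, by $\lambda^k/\mu$, so $h=1$.

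By Theorem~\ref{thm:all}, a continuous automorphism of $G_p$ has the form $g\mapsto\eta\,\Phi_{p^\sigma,q}(g^\sigma)\eta^{-1}$ for an isomorphism $\eta\colon\OO(\Dq)\to\OO(\Dp)$. By Proposition~\ref{prop:ML}$(b)$, some $s_\mu$ maps $\OO(\Dq)$ onto $\OO(\Dp)$. So $\eta=\eta_1s_\mu$ with $\eta_1\in\Aut(\Dp)$. The identity $\Phi_p(s_\mu gs_\mu^{-1})=s_\mu\Phi_q(g)s_\mu^{-1}$ holds on generators. Hence our automorphism is given by the pair $(\Phi_p(\eta_1)s_\mu,\sigma)$.

$(b)$ The image of $\Phi_p$ depends only on $d$ and $M_p$, which gives sufficiency. Conversely, a homeomorphic isomorphism matches the neutral components, so $d=e$. If $d\ge3$, the number of components is $2|M_p|$ by Lemma~\ref{lem:closed}$(b)$, and $|M_p|$ determines $M_p$. If $d=2$, then $M_p=M_q=\{\pm1\}$.

$(c)$ Otherwise $\Phi_{p,z^d}$ would be a morphism by Proposition~\ref{prop:main}, contrary to Proposition~\ref{prop:lie}.

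$(d)$ Combine Proposition~\ref{prop:main} and Lemma~\ref{lem:closed}$(a)$.
\end{proof}

\section{Poisson bracket and valuations}\label{sec:val}

Let $R=\C[[t]]$, $K=\C((t))$ and $E=K(x,z)$. We extend the bracket and all automorphisms of $\C(x,z)$ to $E$ by $K$-linearity.

\begin{definition}
Let $\V$ be the set of valuations $v\colon E\to\Z\cup\{\infty\}$ which restrict to $\ord_t$ on $K$ and satisfy
\[
v(\{f,g\})\ge v(f)+v(g)\qquad\text{for all } f,g\in E .
\]
\end{definition}

A $K$-automorphism $g$ of $E$ which rescales the bracket by a complex number acts on $\V$ by $v\mapsto v\circ g$. For integers $a$ and $b\le0$, the monomial valuation
\[
v_{a,b}\Big(\sum c_{il}x^iz^l\Big)=\min\,(\ord_t c_{il}+ai+bl)
\]
belongs to $\V$. Indeed, the derivations $x\partial_x$ and $\partial_z$ do not lower it on polynomials, and hence not on quotients either. We abbreviate $v_a=v_{a,0}$.

\begin{lemma}\label{lem:key}
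Let $v\in\V$ and $p,q\in P_d$. Let $\theta$ be the automorphism $(x,z)\mapsto(xp/q,z)$ of $E$, so that $\iota_q=\theta\iota_p$. Then $v(z)\le0$, and the following hold.

$(a)$ If $v(z)=0$, then $v=v_a$ with $a=v(x)$.

$(b)$ If $v(z)<0$, then $v(\theta f-f)>v(f)$ for all $f\in E^*$.

$(c)$ In both cases $v\circ\iota_p=v\circ\iota_q$ and $v(p)=d\,v(z)$.
\end{lemma}

\begin{proof}
Put $\Delta=x\partial_x$. Since $\Delta=\{z,\cdot\}$ and $\partial_z=-x^{-1}\{x,\cdot\}$, we have
\begin{equation}\label{eq:bounds}
v(\Delta f)\ge v(f)+v(z),\qquad v(\partial_zf)\ge v(f).
\end{equation}
Taking $f=x$ in the first inequality gives $v(z)\le0$.

$(a)$ By \eqref{eq:bounds}, neither $\Delta$ nor $z\partial_z$ lowers $v$. Every term $c_{il}x^iz^l$ of a polynomial $f\in K[x,z]$ is obtained from $f$ by applying a polynomial in these two operators with rational coefficients. So every term has value at least $v(f)$. This means that $v$ is monomial.

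$(b)$ Let $r=p/q$. Since $\deg(p-q)\le d-2$, we have $v(r-1)\ge-2v(z)$. For $f\in K[x,z]$, the binomial formula gives the finite sum
\[
\theta f-f=\sum_{k\ge1}(r-1)^k\binom{\Delta}{k}f .
\]
By \eqref{eq:bounds} the $k$-th term has value at least $-2k\,v(z)+v(f)+k\,v(z)>v(f)$. The condition $v(\theta f/f-1)>0$ is stable under taking quotients, so it holds on all of $E^*$.

$(c)$ We have $v\circ\theta=v$. In case $(b)$ this was just shown. In case $(a)$ it holds because $v_a(\sum h_i(z)x^i)=\min(v_0(h_i)+ai)$ and $v_0(p/q)=0$. The formula for $v(p)$ is clear in both cases.
\end{proof}

\begin{lemma}\label{lem:faithful}
The action of $\Aut(\Dp)$ on $\V$ is faithful.
\end{lemma}

\begin{proof}
Let $g$ act trivially. For $0\ne h\in\OO(\Dp)$, the lowest and the highest weight occurring in $h$ are $v_1(h)$ and $-v_{-1}(h)$. Thus $g$ preserves weights, and $g=\tau_\lambda s_\mu$. For $k\ge1$ consider $v=v_0\circ\alpha_{-x^k/t}\in\V$ and $h=z+x^k/t$. Then
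\[
0=v(h)=v(gh)=v_0\big(\mu z+(\lambda^k-\mu)x^k/t\big).
\]
So $\lambda^k=\mu$ for all $k\ge1$, and $g=1$.
\end{proof}

\begin{lemma}\label{lem:Phi}
The injective homomorphism $\Phi_p$ exists, and $\Phi_p^{-1}(\Aut(\Dc)_n)=\Aut(\Dp)_n$ for every $n$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ML}$(a)$ and Lemma~\ref{lem:key}$(c)$, each $g\in\Aut(\Dp)$ acts on $\V$ in the same way as some element of $\Aut(\Dc)$. By Lemma~\ref{lem:faithful} this element is unique and determines $g$. We call it $\Phi_p(g)$.

Let $v=v_{-d,-2}$. The basis elements $x^iz^l$ and $y^iz^l$ have the pairwise distinct $v$-initial monomials $x^iz^l$ and $x^{-i}z^{di+l}$. Hence the degree on $\OO(\Dp)$ is $-v$. If $w=v\circ g$, then by Lemma~\ref{lem:key}$(c)$ the degrees of $g(x)$, $g(z)$, $g(y)$ are
\[
-w(x),\qquad -w(z),\qquad w(x)-d\,w(z).
\]
The same formulas hold for $\Phi_p(g)$, with the same $w$. Apply this to $g$ and to $g^{-1}$.
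\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:limits}

Let $B(K)$ be the group of automorphisms $\tau_\lambda\alpha_f$ of $E$ with $\lambda\in K^*$ and $f\in xK[x]$. They preserve the bracket and each of the rings $\OO(\Dq)\otimes K$.

On $\OO(\Dq)\otimes K$ the valuation $v_0$ is the order in $t$. Hence a $K$-automorphism $g$ of this ring maps $\OO(\Dq)\otimes R$ onto itself if and only if $v_0\circ g=v_0$. In this case we say that $g$ \emph{converges}. Its \emph{limit} $\bar g\in\Aut(\Dq)$ is its reduction modulo $t$. As an automorphism of $\C(x,z)$, the limit is the map induced by $g$ on the residue field of $v_0$.

\begin{lemma}\label{lem:limit}
Let $b_0,\dots,b_l\in B(K)$. For $q\in P_d$ put
\[
g_q=b_0\,\iota_q\,b_1\,\iota_q\cdots\iota_q\,b_l .
\]
If $g_q$ converges for one $q\in P_d$, then it converges for all of them, and $\Phi_q(\bar g_q)$ is independent of $q$.
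\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}$(c)$ the valuations
\[
w_i=v_0\circ b_0\iota_qb_1\cdots\iota_qb_i\in\V\qquad(0\le i\le l)
\]
do not depend on $q$. Convergence means $w_l=v_0$, which proves the first claim. We prove the second by induction on $l$.

\emph{Case 1: $w_i(z)=0$ for some $i<l$.} Then $w_i=v_a$ for some $a$, by Lemma~\ref{lem:key}$(a)$. Put $\tau=\tau_{t^{-a}}$. Since $\tau\iota_q\tau=\iota_q$, we may replace $b_i$ by $b_i\tau$ and $b_{i+1}$ by $\tau b_{i+1}$ without changing any $g_q$. Now $w_i=v_0$. Write $g_q=g_q'\,\iota_q\,g_q''$, where $g'_q$ ends with $b_i$. The elements $g_q$, $g'_q$ and $\iota_q$ fix $v_0$, so $g''_q$ does too. Thus $\bar g_q=\bar g'_q\,\iota_q\,\bar g''_q$, and the induction hypothesis applies to the two shorter words.

\emph{Case 2: $w_i(z)<0$ for all $i<l$.} This includes $l=0$. Given $p,q\in P_d$, we pass from $g_p$ to $g_q$ by replacing the letters $\iota_p$ by $\iota_q=\theta\iota_p$, one at a time. The valuations $w_i$ do not change in this process. A single step replaces $g=g'\iota_pg''$ by $\tilde g=g'\theta\iota_pg''$, where $v_0\circ g'=w_i$ for some $i<l$. For $h\in E^*$ and $f=\iota_pg''(h)$, Lemma~\ref{lem:key}$(b)$ gives
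\[
v_0(\tilde gh-gh)=w_i(\theta f-f)>w_i(f)=v_0(gh)=v_0(h).
\]
So $g$ and $\tilde g$ induce the same map on the residue field. Hence all the limits $\bar g_q$ are one and the same automorphism $\bar g$ of $\C(x,z)$.

It follows that $\bar g$ preserves $\bigcap_{q\in P_d}\OO(\Dq)$. By \eqref{eq:ring} this intersection is $\C[x,z]$, since no non-zero polynomial is divisible by all $z^d-c$. As $\bar g$ rescales the bracket, it also preserves the ideal of $\C[x,z]$ generated by all brackets, which is $(x)$. Therefore $\bar g(x)=\lambda x$ and $\bar g(z)=\mu z+f(x)$. By Lemma~\ref{lem:basic}$(a)$ we get $\Phi_q(\bar g)=\bar g$ for every $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume that $p\ne z^d$. Fix $n$ and put $W=\Aut(\Dp)_n$ and $W'=\Aut(\Dc)_n$. Let $\overline W$ and $\overline{W'}$ be projective closures of these affine varieties. By Lemma~\ref{lem:Phi}, the graph $\Gamma$ of $\Phi_p|_W$ lies in $W\times W'$.

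Fix $\mu\in M_p$ and integers $l,m$. The tuples $(b_0,\dots,b_l)$ with $b_i=\tau_{\lambda_i}\alpha_{f_i}$, $\lambda_i\in\C^*$, $f_i\in x\C[x]$, $\deg f_i\le m$, and with $s_\mu g_p\in W$, form a variety $Z$. It comes with the morphism
\[
\rho_Z\colon Z\to W\times W',\qquad(b_0,\dots,b_l)\mapsto(s_\mu g_p,\ s_\mu g_{z^d}),
\]
whose image lies in $\Gamma$. By Proposition~\ref{prop:ML}$(a)$, the images in $W$ of these countably many varieties $Z$ cover $W$. A countable cover of a complex variety by constructible sets has a finite subcover. So $\Gamma$ is a finite union of sets $\rho_Z(Z)$.

Let $(a,a')$ be a point of the closure of $\Gamma$ in $\overline W\times\overline{W'}$. It lies in the closure of some $\rho_Z(Z)$. By curve selection it is the limit, as $t\to0$, of the image of a $K$-point of $Z$. Such a point is a tuple of elements of $B(K)$. Suppose that $a\in W$ or $a'\in W'$. Then one of $g_p$, $g_{z^d}$ has coefficients in $R$, and so does its inverse. By Lemma~\ref{lem:limit} both converge, and
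\[
(a,a')=(s_\mu\bar g_p,\ s_\mu\bar g_{z^d})\in\Gamma .
\]

Thus $\Gamma$ is closed in $W\times\overline{W'}$ and in $\overline W\times W'$. So both projections $\Gamma\to W$ and $\Gamma\to W'$ are proper. They are injective, hence finite, and they are homeomorphisms onto Zariski closed subsets in both topologies. The first one is onto. The image of the second is $W'\cap\Phi_p(\Aut(\Dp))$, by Lemma~\ref{lem:Phi}. Since $n$ was arbitrary, the topological claims follow.

Finally, let $S$ be seminormal and let $\gamma\colon S\to\Aut(\Dp)$ be a map such that $\gamma$ or $\Phi_p\circ\gamma$ is a morphism. Then $\gamma(S)\subset W$ for large $n$. The reduced fibre product $S\times_W\Gamma$, resp.\ $S\times_{W'}\Gamma$, is finite and bijective over $S$, hence isomorphic to $S$. Therefore $(\gamma,\Phi_p\circ\gamma)\colon S\to\Gamma$ is a morphism.
\end{proof}

\section{Proof of Propositions~\ref{prop:abstract} and~\ref{prop:standard}}\label{sec:root}

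\begin{proof}[Proof of Proposition~\ref{prop:abstract}]
A prime denotes the image under $\phi$. By Lemma~\ref{lem:basic}$(c)$ the groups $T'$, $\U_x'$, $\U_y'$ are centralizers, so they are closed. For $k>0$ we have
\[
X_k=\{u\in\U_x\mid\tau_2u\tau_2^{-1}=u^{2^k}\},\qquad X_{-k}=\{u\in\U_y\mid\tau_2^{-1}u\tau_2=u^{2^k}\}.
\]
Hence every $X_k'$, $k\neq0$, is closed. Being uncountable, it has a non-trivial neutral component. Since $T'$ acts transitively on $X_k'\setminus\{1\}$ by conjugation, $X'_k$ is connected. It is also torsion-free, so by Proposition~\ref{prop:CRX} it is a vector space of at most countable dimension. The commutative group $T'$ acts on it linearly and irreducibly. A simple module over a commutative $\C$-algebra is a field extension of $\C$, and proper extensions of $\C$ have uncountable dimension. So $X_k'\cong\C^+$, and $T'$ acts on it by an algebraic character $\chi_k$.

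The character $\chi_1\colon T'\to\C^*$ is injective by \eqref{eq:root}. By Proposition~\ref{prop:CRX}, the uncountable group $T'$ contains a non-trivial connected algebraic subgroup. This subgroup is mapped onto $\C^*$ by $\chi_1$, so it equals $T'$. Thus $\chi_1$ is an isomorphism of algebraic groups. From $\chi_k(\phi(\tau_2))=2^k$ we get $\chi_k=\chi_1^k$.

Put $\sigma(\lambda)=\chi_1(\phi(\tau_\lambda))$ and $\sigma(0)=0$. This is a multiplicative bijection of $\C$. Write $\phi(u_k(1))=\exp\partial_k$. By \eqref{eq:root}, $\phi(u_k(c))=\exp(\sigma(c)\partial_k)$ for all $c$ and $k$. So $\sigma$ is additive, and hence a field automorphism. The homomorphism $\psi$ defined by $\psi(g^\sigma)=\phi(g)$ is algebraic and non-trivial on $T$ and on each $X_k$. The groups $X_1'$ and $X_{-1}'$ do not commute, by Lemma~\ref{lem:basic}$(c)$.

It remains to show that $\dim Y=2$. The torus $T'$ grades $\OO(Y)$, and $\partial_k$ has weight $k$. Let $h\in\ker\partial_1$ have weight $i$. Then $\exp(h\partial_1)\in\Aut^\circ(Y)$ commutes with $X_1'$, so it lies in $\U_x'$. Hence $h\partial_1$ lies in the part of weight $i+1$ of $\bigoplus_{k>0}\C\partial_k$. So every weight space of $\ker\partial_1$ has dimension at most one. Therefore $\ker\partial_1$ has transcendence degree at most one, and $\dim Y\le2$. If $Y$ were a curve, it would be $\A^1$, where $\partial_1$ and $\partial_2$ cannot be linearly independent.
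\end{proof}

\begin{lemma}\label{lem:surface}
Let $\phi\colon G_p\to\Aut(Y)$ be standard. Then there are $e\ge2$, $q\in P_e$, an identification $\tilde Y=\Dq$, and constants $a_k\in\C^*$ $(k\ne0)$ with $a_1=a_2=1$, such that
\[
\phi(\tau_\lambda)=\tau_\lambda,\qquad\phi(u_k(c))=u_k(a_kc).
\]
\end{lemma}

\begin{proof}
The actions lift to $A=\OO(\tilde Y)$. We obtain a grading $A=\bigoplus A_i$ and locally nilpotent derivations $\partial_k\ne0$ of weight $k$ with $\phi(u_k(c))=\exp(c\partial_k)$. Those with $k>0$ commute with each other.

Suppose that $\partial_1$ and $\partial_k$, $k>1$, are linearly independent over $\C(Y)$. Then any further $\partial_l$, $l>0$, is a combination of them. The coefficients are killed by $\partial_1$ and $\partial_k$, so they are constant, which contradicts the weights. Thus $\partial_k=h_k\partial_1$, where $h_k\in\C(Y)$ has weight $k-1$ and $\partial_1h_k=0$.

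Put $x=h_2$. The kernel of $\partial_1$ in $\C(Y)$ has transcendence degree one, and a non-constant function of weight zero is algebraically independent of $x$. So the homogeneous elements of this kernel are the multiples of powers of $x$. In particular $h_k=a_kx^{k-1}$ with $a_1=a_2=1$. Since $x^k\partial_1(A)\subset A$ for all $k\ge0$ and $A$ is normal, we have $x\in A$. In the same way there is $y\in A_{-1}\setminus\{0\}$ with $\partial_{-1}y=0$ and $\partial_{-k}\in\C^*y^{k-1}\partial_{-1}$.

Multiplying a homogeneous local slice of $\partial_1$ by a constant and a power of $x$, we find $z$ of weight zero with $\partial_1z=x$ and $A[x^{-1}]=\C[x^{\pm1},z]$. Then $xy=q(z)$ for a polynomial $q\neq0$. If $q$ were constant, then $\partial_{-1}$ would kill $x$. Being locally nilpotent, it would lie in $\C[x^{\pm1}]\partial_z$ and commute with $\partial_1$. So $q$ is not constant, and $z$ is integral over $A$. Hence $z\in A$ and $A_i=x^i\C[z]$ for $i\ge0$.

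By symmetry, $A_0=\C[z']$ with $\partial_{-1}z'=y$, and $A_{-i}=y^iA_0$ for $i\ge0$. Thus $A=\OO(\Dq)$, $\partial_1=\nu_x$ and $\partial_{-1}\in\C^*\nu_y$. Since $[\nu_x,\nu_y]=\{q',\cdot\}$ is non-zero, $e=\deg q\ge2$. Translating $z$ and rescaling $y$, we achieve $q\in P_e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
Take $q\in P_e$ and $a_k$ from Lemma~\ref{lem:surface}. We have to show that $e=d$ and that all $a_k$ equal $1$. Let $L$ be the linear automorphism of $x\C[x]$ with $Lx^k=a_kx^k$. Then $\phi(\alpha_f)=\alpha_{Lf}$. For $H\in x\C[x]$ we have $\exp\{H,\cdot\}=\alpha_{-xH'}$, and so $\phi(\exp\{H,\cdot\})=\exp\{LH,\cdot\}$.

Fix $k\ge1$ and $0\ne f\in x\C[x]$. For $\eps\in\C^*$ let
\[
\gamma(\eps)=\alpha_{f/\eps}\,\exp\big(\eps^{dk}\{y^k,\cdot\}\big)\,\alpha_{f/\eps}^{-1}\in G_p,\qquad\tilde\gamma(\eps)=\phi(\gamma(\eps)).
\]
Both are morphisms on $\C^*$. We have $\gamma(\eps)=\exp\{H_\eps,\cdot\}$ and $\tilde\gamma(\eps)=\exp\{\tilde H_\eps,\cdot\}$, where
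\[
H_\eps=\Big(\frac{\eps^d\,p(z+f/\eps)}{x}\Big)^k,\qquad
\tilde H_\eps=a_{-k}\Big(\frac{\eps^d\,q(z+(Lf)/\eps)}{x}\Big)^k .
\]
For a fixed function $h$, the functions $\alpha_{f/\eps}^{-1}(h)$ span a finite-dimensional space. So the order of nilpotency of $\{H_\eps,\cdot\}$ on $h$ is bounded independently of $\eps$. The same holds for $\tilde H_\eps$. Now $H_\eps$ is a polynomial in $\eps$, with $H_0=(f^d/x)^k\in x\C[x]\setminus\{0\}$. Hence $\gamma$ extends to a morphism $\A^1\to G_p$ with $\gamma(0)=\exp\{H_0,\cdot\}$.

We claim that
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\tilde\gamma(\eps)(h)=\phi(\gamma(0))(h)\qquad\text{for all }h\in\OO(Y).
\end{equation}
This is clear if $\phi$ is weakly continuous. Let $\phi$ be injective and Zariski continuous. Then $\phi(\gamma(0))$ lies in the closure of $\tilde\gamma(\C^*)$. It does not lie in $\tilde\gamma(\C^*)$, because $H_\eps-H_0$ is not constant for $\eps\ne0$. So it is the limit of $\tilde\gamma$ at $0$ or at $\infty$. As $\eps\to\infty$, the two outer factors of $\tilde\gamma(\eps)$ tend to the identity, while the middle one has no limit. This proves \eqref{eq:conv}.

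By \eqref{eq:conv}, each Laurent polynomial $\tilde\gamma(\eps)(h)$ lies in $\OO(Y)[\eps]$. In the formula
\[
\{\tilde H_\eps,h\}=\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\,(\tilde\gamma(\eps)-1)^i(h)
\]
the number of non-zero terms is bounded independently of $\eps$. Hence $\{\tilde H_\eps,h\}\to\{LH_0,h\}$ for all $h\in\OO(Y)$, and the derivation $\{LH_0,\cdot\}$ is not zero. The term of $\tilde H_\eps$ of lowest order in $\eps$ is
\[
a_{-k}\,\eps^{k(d-e)}\big((Lf)^e/x\big)^k,
\]
and its coefficient is a non-constant function. It follows that $e=d$ and
\begin{equation}\label{eq:L}
L\big((f^d/x)^k\big)=a_{-k}\big((Lf)^d/x\big)^k .
\end{equation}

Polarizing \eqref{eq:L} for $k=1$ gives $L(f_1\cdots f_d/x)=a_{-1}(Lf_1)\cdots(Lf_d)/x$. The $d$-tuples $(x^{i+1},x,x,\dots,x)$ and $(x^i,x^2,x,\dots,x)$ have the same product, so $a_{i+1}a_1=a_ia_2$. Hence $L$ is the identity. Now \eqref{eq:L} gives $a_{-k}=1$ for all $k\ge1$.
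\end{proof}

\section{Proof of Proposition~\ref{prop:lie}}\label{sec:lie}

For $p,q\in P_d$, let $\mathfrak L$ be the Lie subalgebra of $\OO(\Dp)\times\OO(\Dq)$ generated under the Poisson bracket by the pairs $(x^k,x^k)$ and $(p^kx^{-k},q^kx^{-k})$, $k\ge1$.

\begin{lemma}\label{lem:relation}
If $p\ne q$, then $\mathfrak L$ contains a pair $(0,H)$ with $H$ non-constant.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the vector space of all $(a,b)\in\C[z]^2$ such that $(ax^m,bx^m)\in\mathfrak L$ for all large $m$. For $a\in\C[z]$ we have
\[
\{x^n,ax^m\}=-n\,a'x^{n+m},\qquad\{zx^n,ax^m\}=(ma-nza')\,x^{n+m}.
\]
By the first formula, $\mathcal N$ contains $((p^k)',(q^k)')$ for all $k\ge1$ and is stable under $\partial_z$. Since $p^{(d-1)}=q^{(d-1)}=d!\,z$, it contains $(z,z)$. By the second formula, $\mathcal N$ is then stable under $z\partial_z$. So it contains the homogeneous components of its elements, in particular $(z^{dk-1},z^{dk-1})$ for all $k$. Differentiating, we get $(a,a)\in\mathcal N$ for every $a$. Hence $(0,(q^k-p^k)')\in\mathcal N$ for all $k$. If these pairs vanished for $k=1$ and $k=2$, we would have $p'=q'$ and $pp'=qq'$, so $p=q$.
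\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lie}]
Suppose that $p\ne q$, and take $H$ as in Lemma~\ref{lem:relation}. Choose $h\in\OO(Y)$ with $\{H,h\}\ne0$.

Assume first that $\Phi_{p,q}$ is a morphism. Its differential sends $\{F_1,\cdot\}$ to $\{F_2,\cdot\}$ for each generator $(F_1,F_2)$ of $\mathfrak L$, and therefore for each element of $\mathfrak L$. So it sends $0$ to $\{H,\cdot\}\ne0$, which is absurd.

Now assume that $\Phi_{p,q}$ is continuous for the compact-open topology. The fields $x^{k-1}\nu_x$ and $y^{k-1}\nu_y$ on $\Dp$ are the restrictions of the locally nilpotent fields
\[
x^{k-1}\big(p'(z)\partial_y+x\partial_z\big),\qquad y^{k-1}\big(p'(z)\partial_x+y\partial_z\big)
\]
on $\C^3$. Pair each of them with the corresponding field for $q$. This gives complete fields on $\C^3\times\C^3$, whose flows act on $\Dp\times\Dq$ as pairs $(g,\Phi_{p,q}(g))$. The Lie algebra which they generate contains a field $V$ that restricts to $(0,\{H,\cdot\})$ on $\Dp\times\Dq$.

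Choose $b\in\Dq$ with $\{H,h\}(b)\ne0$. In a suitable short time the flow of $\{H,\cdot\}$ moves $b$ to a point $b'$ with $h(b')\ne h(b)$. In the same time the flow of $V$ moves $(a,b)$ to $(a,b')$, for every $a\in\Dp$. Apply Proposition~\ref{prop:AL} to the sets $C_n\times\{b\}$, where $(C_n)$ is a compact exhaustion of $\Dp$. We obtain $g_n\in G_p$ which tend to the identity in the compact-open topology, while the value of $\Phi_{p,q}(g_n)(h)$ at $b$ tends to $h(b')\ne h(b)$. This contradicts continuity.
\end{proof}

\end{document}
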